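\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Sp{\mathbb{S}}
\newcommand\A{\mathbf{A}}
\newcommand\LL{\mathcal{L}_{\mathbf{A},a}}
\newcommand\V{\mathcal{V}}
\newcommand\eps{\varepsilon}
\newcommand\jp[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Critical potentials of optimal regularity]{Dispersive estimates for wave equations with critical potentials of optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the wave equation in $\R^n$, $n\ge2$, with a scaling-critical electromagnetic potential whose angular parts satisfy $\A\in W^{\gamma,\infty}$ and $a\in W^{\gamma-1,\infty}$, where $\gamma=\max\{1,\frac{n-4}2\}$. We prove that the free $L^1\to L^\infty$ decay holds if and only if the angular operator is nonnegative. For $n\ge7$, neither regularity exponent can be lowered. Thus a Lipschitz $\A$ and a bounded $a$ suffice exactly when $n\le6$. For the Schr\"odinger equation we prove the analogous results with $\gamma=\max\{1,\frac{n-2}2\}$.
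\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small {\bf Key Words:} Decay estimates, wave equation, Schr\"odinger equation, scaling-critical potential, rough coefficients}\\
{\small {\bf AMS Classification:} 42B37, 35L05, 35Q41.}
\end{minipage}
\end{center}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{wave}
\begin{cases}\partial_{tt}u+\LL u=0,\qquad (t,x)\in\R\times\R^n,\quad n\ge2,\\
u(0,x)=f(x),\quad \partial_tu(0,x)=g(x),\end{cases}
\end{equation}
for the scaling-invariant Hamiltonian
\[
\LL=\Big(i\nabla+\frac{\A(\hat x)}{|x|}\Big)^2+\frac{a(\hat x)}{|x|^2},\qquad \hat x=\frac x{|x|},\qquad \A(\hat x)\cdot\hat x=0.
\]
The model cases are the Aharonov--Bohm potential in the plane and the inverse-square potential. For $\gamma\ge1$ we consider the regularity condition
\begin{equation}\label{reg}
\A\in W^{\gamma,\infty}(\Sp^{n-1};\R^n),\qquad a\in W^{\gamma-1,\infty}(\Sp^{n-1};\R),
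\end{equation}
where $W^{0,\infty}=L^\infty$, and $W^{\gamma,\infty}$ is the H\"older space if $\gamma\notin\Z$. The case $\gamma=1$ is the class used by Fanelli, Zhang and Zheng \cite{FZZ}, and it is assumed throughout.

Let $\mu_1$ be the lowest eigenvalue of $L_{\A,a}=(i\nabla_{\Sp^{n-1}}+\A)^2+a$. We always suppose that
\begin{equation}\label{hardy}
\mu_1\ge-\sigma^2,\qquad \sigma:=\tfrac{n-2}2,
\end{equation}
and we set $\nu_1=(\mu_1+\sigma^2)^{1/2}$. Then $\LL\ge0$ on $C_c^\infty(\R^n\setminus\{0\})$ in the form sense, and we take the Friedrichs extension. We ask when the solutions of \eqref{wave} decay like free waves, that is, when
\begin{equation}\label{D}
\big\|\varphi(2^{-j}\sqrt{\LL})\,e^{it\sqrt{\LL}}\big\|_{L^1\to L^\infty}\le C_\varphi\,2^{jn}(1+2^j|t|)^{-\frac{n-1}2}
\end{equation}
for all $\varphi\in C_c^\infty(0,\infty)$, $j\in\Z$ and $t\in\R$. The Schr\"odinger counterpart is
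\begin{equation}\label{S}
\|e^{-it\LL}\|_{L^1\to L^\infty}\le C|t|^{-n/2}.
\end{equation}
The following is known about these estimates.\vspace{0.2cm}

\noindent{\bf Purely electric case.} Strichartz estimates go back to Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST}. For constant $a\ge0$, estimate \eqref{S} is due to Fanelli, Felli, Fontelos and Primo \cite{FFFP1} if $n=3$, and to Taira \cite{Ta} in higher dimensions. See \cite{MSZ} for $L^{p'}\to L^p$ bounds with $p<\infty$. The work closest to ours is by Jia and Zhang \cite{JZ3}. As part of a theory on conic manifolds, they prove the Schr\"odinger and wave decay estimates for $n\ge3$ and all $a\in C^\infty$ with $\mu_1\ge0$.

For bounded short-range potentials, some smoothness is needed in high dimensions. Goldberg and Visan \cite{GV} showed that Schr\"odinger decay can fail below $C^{(n-3)/2}$. Positive results at that regularity were obtained in \cite{EG} (Schr\"odinger, $n=5,7$) and \cite{CV} (wave, $4\le n\le7$).\vspace{0.2cm}

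\noindent{\bf Electromagnetic case.} In the plane, \eqref{S} is proved in \cite{FFFP2} for Lipschitz $\A,a$ with $\mu_1>0$. The wave decay for $a\equiv0$ is \cite[Theorem 1.1]{FZZ}; see also \cite{GYZZ}. For $a\not\equiv0$ at least Lipschitz, the intertwining operators of \cite{FSWZZ,DGZ} give $L^{p'}\to L^p$ decay with $p<\infty$. For $n\ge3$ and smooth coefficients, localized decay estimates and Strichartz estimates are proved in \cite{JZ2}, and \cite{JZ3} explains how its global estimates extend to smooth $\A$.\vspace{0.2cm}

Our purpose is to determine, in every dimension, the exponents $\gamma\ge1$ for which \eqref{reg} is sufficient. Fix $\beta\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\Z}\beta(2^{-j}\cdot)=1$ on $(0,\infty)$, and put
\[
\|f\|_{\dot{\mathcal B}^s_{1,1}}=\sum_{j\in\Z}2^{js}\|\beta(2^{-j}\sqrt{\LL})f\|_{L^1}.
\]

\begin{theorem}\label{thm:wave}
Let $n\ge2$, and assume \eqref{hardy} and \eqref{reg} with $\gamma=\max\{1,\frac{n-4}2\}$. Then \eqref{D} holds if and only if $\mu_1\ge0$. In that case the solution of \eqref{wave} satisfies
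\begin{equation}\label{besov}
\|u(t)\|_{L^\infty}\le C|t|^{-\frac{n-1}2}\Big(\|f\|_{\dot{\mathcal B}^{(n+1)/2}_{1,1}}+\|g\|_{\dot{\mathcal B}^{(n-1)/2}_{1,1}}\Big).
\end{equation}
\end{theorem}

\begin{remark}
For $n=2$, the condition $\mu_1\ge0$ is just \eqref{hardy}. This proves the conjecture in \cite[Remark 1.1]{FZZ} that decay holds for $a\ge0$. It also shows that decay persists for negative $a$, down to and including the critical constant, contrary to the expectation in \cite[Remark 1.2]{FZZ}. The planar case is the easy one: it does not use the construction of Sections \ref{sec:con} and \ref{sec:pt}.
\end{remark}

The Schr\"odinger equation needs one more derivative in high dimensions.

\begin{theorem}\label{thm:schr}
Let $n\ge3$, and assume \eqref{hardy} and \eqref{reg} with $\gamma=\max\{1,\frac{n-2}2\}$. Then
\[
|e^{-it\LL}(x,y)|\le C|t|^{-n/2}\min\Big\{1,\frac{|x||y|}{|t|}\Big\}^{\nu_1-\sigma},
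\]
and \eqref{S} holds if and only if $\mu_1\ge0$.
\end{theorem}

Both thresholds are optimal, for each of the two potentials separately.

\begin{theorem}\label{thm:sharp}
Let $n\ge7$ and $1\le\gamma<\frac{n-4}2$. Then \eqref{D} fails for some pair $(0,a)$ with $0\le a\in W^{\gamma-1,\infty}$, and for some pair $(\A,0)$ with $\A\in W^{\gamma,\infty}$. If $n\ge5$ and $1\le\gamma<\frac{n-2}2$, the same is true of \eqref{S}.
\end{theorem}

\begin{remark}
Hence \eqref{D} holds for all Lipschitz $\A$ and bounded $a$ with $\mu_1\ge0$ if and only if $n\le6$. We make no claim about coefficients rougher than these. In low dimensions there is presumably room to weaken the assumptions.
\end{remark}

The proofs begin with the Cheeger--Taylor calculus \cite{CT} and a subordination formula, used in a similar way in \cite{DPR,JZ1}. These reduce the problem to a pointwise bound for the half-wave group on $\Sp^{n-1}$ up to time $\pi$. We construct no parametrix for that group. We expand it in a Dyson series and cut each term at its roughest factor. An exact commutator identity shows that each of the two halves produces a wave whose $L^2$ mass is evenly spread over a thin spherical shell. It then remains to measure the intersection of two shells. The use of commutators is in the spirit of Beals \cite{Be} and Klainerman \cite{Kl}. The counterexamples adapt an idea of \cite{GV}, which is to let the potential oscillate across a family of ellipsoids.

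Below, $N$ is an arbitrarily large integer that may change from line to line, $\jp{v}=(1+v^2)^{1/2}$, and $\|\cdot\|$ is the $L^2$ norm or the $L^2$ operator norm.

\section{Analysis of the operator $\LL$}\label{sec:an}

\subsection{The angular operator}
Put $d=n-1=2\sigma+1$. From now on $x,y,w$ are points of $\Sp^d$, $\rho(x,y)$ is the geodesic distance, and $\rho_y=\rho(\cdot,y)$. Let
\[
P=L_{\A,a}+\sigma^2,\qquad P_0=-\Delta_{\Sp^d}+\sigma^2,\qquad \Lambda=\sqrt P,\qquad \Lambda_0=\sqrt{P_0}.
\]
In terms of the rotation fields $\Omega_{jk}=w_j\partial_k-w_k\partial_j$,
\begin{equation}\label{Q}
Q:=P-P_0=\sum_{j<k}q_{jk}\Omega_{jk}+q_0,
\end{equation}
where $q_{jk}=2i(w_jA_k-w_kA_j)\in W^{\gamma,\infty}$ and $q_0=i\operatorname{div}\A+|\A|^2+a\in W^{\gamma-1,\infty}$.

\begin{lemma}\label{lem:ker}
Let $\lambda\ge1$. Then $\|1_{[0,\lambda]}(\Lambda)\|_{L^2\to L^\infty}\lesssim\lambda^{d/2}$, and
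\begin{equation}\label{triv}
\|m(\Lambda)\|_{L^1\to L^\infty}\lesssim\lambda^d\sup_{\nu\ge0}\jp{\nu/\lambda}^{d+1}|m(\nu)|.
\end{equation}
For fixed $m\in C_c^\infty(0,\infty)$ and all $s\in\R$,
\begin{equation}\label{fs}
\big|[m(\Lambda/\lambda)e^{-is\Lambda}](x,y)\big|\lesssim\lambda^d\jp{\lambda(\rho(x,y)-|s|)_+}^{-N}.
\end{equation}
\end{lemma}

\begin{proof}
The diamagnetic inequality gives $|e^{-tP}(x,y)|\lesssim t^{-d/2}$ for $t\le1$. This implies the first bound, and \eqref{triv} follows by dyadic decomposition.

For \eqref{fs}, let $R=\rho(x,y)-|s|\ge1/\lambda$. For $\nu\ge0$, write $m(\nu/\lambda)e^{-is\nu}=\int\lambda h(\lambda(t-s))\cos(t\nu)\,dt$ with $h$ Schwartz, and split the integral smoothly at $|t-s|\approx R/2$. The inner part does not contribute at $(x,y)$, by finite speed of propagation. The outer part is $O((\lambda R)^{-N}\jp{\nu/\lambda}^{-N})$, so \eqref{triv} applies.
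\end{proof}

\subsection{Representation of the propagators}
Separation of variables and Weber's formula (see \cite[Chapter 8]{Tay}, \cite[Section 2]{JZ1}) give, for $\operatorname{Re}\zeta\ge0$ and $\zeta\neq0$,
\begin{equation}\label{weber}
e^{-\zeta\LL}(r_1x,r_2y)=\frac{(r_1r_2)^{-\sigma}}{2\zeta}\,e^{-\frac{r_1^2+r_2^2}{4\zeta}}\,I_\Lambda\Big(\frac{r_1r_2}{2\zeta}\Big)(x,y).
\end{equation}
Set $F_z(\nu)=I_\nu(-iz)$. We use the following facts from \cite{Wa}. For $z>0$,
\begin{equation}\label{bes}
|F_z(\nu)|=|J_\nu(z)|\le\min\Big\{1,\frac{(z/2)^\nu}{\Gamma(\nu+1)}\Big\},\qquad |J_\nu(z)|\lesssim z^{-1/2}\ \text{ if }0\le\nu\le z/2.
\end{equation}
For real $z$ and $\nu>0$,
\begin{equation}\label{schl}
\begin{split}
F_z(\nu)&=\frac1\pi\int_0^\pi e^{-iz\cos s}\cos(\nu s)\,ds-\frac{\sin\nu\pi}\pi\int_0^\infty e^{iz\cosh s-\nu s}ds\\
&=\frac1{2\pi}\int_{\mathcal C}e^{-iz\cos s-i\nu s}ds,
\end{split}
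\end{equation}
where $\mathcal C$ is the polygonal path through $-\pi-i\infty$, $-\pi$, $\pi$, $\pi-i\infty$. For dyadic $\lambda\ge1$, let
\[
U_\lambda(s)=\beta(\Lambda/\lambda)e^{-is\Lambda}.
\]

\begin{lemma}\label{lem:F}
Let $\xi$ range over a compact subset of $(0,\infty)$. If $0<z\le1$, then $\|F_{\xi z}(\Lambda)\|_{L^1\to L^\infty}\lesssim z^{\nu_1}$. Moreover, there are $\eta\in C_c^\infty(0,\infty)$ and $C_1$ such that, for $z\ge1$,
\begin{equation}\label{Fsum}
F_{\xi z}(\Lambda)=\frac1{2\pi}\sum_{C_1\sqrt z\le\lambda\le C_1z}\int_0^\pi\eta\Big(\frac{z\sin s}\lambda\Big)e^{-i\xi z\cos s}\,U_\lambda(s)\,ds+O_{L^1\to L^\infty}(z^\sigma),
\end{equation}
and $\lambda\sin s\ge1$ on the support of each integrand.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{bes}, \eqref{triv} and $\Lambda\ge\nu_1$.

For the second, take $\eta=1$ on $[1/C_0,C_0]$ with $C_0$ large, and then take $C_1$ large. By \eqref{bes} and \eqref{triv}, the frequencies $\lambda<C_1\sqrt z$ together contribute $O(z^{-1/2}z^{d/2})=O(z^\sigma)$, and the frequencies $\lambda>C_1z$ contribute $O(1)$.

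For the remaining $\lambda$, let $\nu\in[\lambda/2,2\lambda]$, $\tau=\lambda/z$ and $b(s)=\tau+|\sin s|$. Extend $\eta(\sin s/\tau)$ by zero from $(0,\pi)$ to $\mathcal C$. On the support of $1-\eta(\sin s/\tau)$, the derivative of the phase in \eqref{schl} satisfies $|\xi z\sin s-\nu|\gtrsim zb$. This includes the vertical half-lines, where $\sin s$ is imaginary. Each integration by parts along $\mathcal C$ gains a factor $(1+b)/(zb^2)$. There are no corner terms, because the integrand is holomorphic near $\pm\pi$. This part of the integral is therefore $O(\tau(\lambda^2/z)^{-N})$. By \eqref{triv}, its total contribution is at most
\[
C\sum_\lambda\lambda^d\tau(\lambda^2/z)^{-N}=Cz^\sigma\sum_\lambda(\lambda^2/z)^{\sigma+1-N}\lesssim z^\sigma.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sub}
Let $\mu_1\ge0$. Then
\begin{equation}\label{bern}
\|m(\LL)\|_{L^1\to L^\infty}\lesssim\sup_{v\ge0}\jp v^n|m(v)|.
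\end{equation}
For $\varphi\in C_c^\infty(0,\infty)$ and $t\ge1$,
\begin{equation}\label{sub}
\big[\varphi(\sqrt{\LL})e^{-it\sqrt{\LL}}\big](r_1x,r_2y)=t^{-\frac{n-1}2}z^{-\sigma}G(\Lambda)(x,y)+O(t^{-N}),
\end{equation}
where
\[
G(\nu)=\int\psi_t(\xi)e^{ib\xi}F_{\xi z}(\nu)\,d\xi,\qquad z=\frac{r_1r_2}t,\qquad b=\frac{r_1^2+r_2^2-t^2}{2t}.
\]
The functions $\psi_t$ depend only on $\varphi$ and $t$. They are bounded in $C_c^\infty(0,\infty)$ and converge there to $c\,\xi^{1/2}\varphi(\xi)$ as $t\to\infty$, with $c\ne0$.
\end{lemma}

\begin{proof}
For integer $\nu$, the numbers $e^{-z}I_\nu(z)$ are the Fourier coefficients of $e^{z(\cos s-1)}$. Since $I_\nu(z)$ decreases in $\nu$, it follows that $e^{-z}I_\nu(z)\lesssim z^{-1/2}\jp{\nu/\sqrt z}^{-N}$ for $z\ge1$ and $\nu\ge0$. For $z\le1$ and $\nu\ge\sigma$ we have $I_\nu(z)\lesssim z^\sigma/\Gamma(\nu+1)$. By \eqref{weber} and \eqref{triv}, $e^{-\LL}$ has a bounded kernel. Scaling and dyadic decomposition give \eqref{bern}.

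Next write
\[
\varphi(\sqrt v)e^{-it\sqrt v}=\int h(\tau)e^{-i\tau v}d\tau,\qquad h(\tau)=\frac1\pi\int k\varphi(k)e^{i(\tau k^2-tk)}dk.
\]
Let $\varphi_1\in C_c^\infty(0,\infty)$ equal $1$ near $\operatorname{supp}\varphi$. The function $(1-\varphi_1(t/2\tau))h(\tau)$ and its derivatives are $O((t+|\tau|)^{-N})$. By \eqref{bern}, it contributes $O(t^{-N})$ to the kernel. In the other part put $\tau=t/2\xi$. The phase becomes $t(k-\xi)^2/2\xi-t\xi/2$, so stationary phase gives
\[
h(t/2\xi)=t^{-1/2}e^{-it\xi/2}\big(c'\xi^{3/2}\varphi(\xi)+O_{C^\infty}(1/t)\big).
\]
Inserting \eqref{weber} with $\zeta=it/2\xi$ yields \eqref{sub}.
\end{proof}

We write $\Psi_t(v)=\int\psi_t(\xi)e^{iv\xi}d\xi$. This is a bounded family of Schwartz functions.

\section{Construction of the angular propagator}\label{sec:con}

In this section $n\ge3$, and $\lambda$ is a large dyadic number.

\subsection{A class of operators}
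For an operator $X$, put $X(t)=e^{it\Lambda_0}Xe^{-it\Lambda_0}$. On spherical harmonics of degree $k$ we have $\Lambda_0=k+\sigma$. Multiplication by the coordinate $w_j$ splits as $w_j^++w_j^-$, where $w_j^\pm$ changes the degree by $\pm1$. With the self-adjoint operators $p_j=i(w_j^+-w_j^-)$, we get
\begin{equation}\label{rot}
w_j(t)=w_j\cos t+p_j\sin t,\qquad p_j(t)=p_j\cos t-w_j\sin t.
\end{equation}
The commutator $[P_0,w_j]$ equals both $w_j+2(w_j^+-w_j^-)\Lambda_0$ and $d\,w_j-2\sum_kw_k\Omega_{kj}$. Hence
\begin{equation}\label{p}
p_j=i\Big(\sigma w_j-\sum_kw_k\Omega_{kj}\Big)\Lambda_0^{-1}.
\end{equation}
From \eqref{rot} at $t=\pi/2$ and from \eqref{p},
\begin{equation}\label{quad}
\sum_jw_j^2=\sum_jp_j^2=1,\qquad \sum_jw_jp_j=-\sum_jp_jw_j=i\sigma\Lambda_0^{-1}.
\end{equation}

\begin{definition}
Let $1\le M\le\lambda$. We write $B\in\V_M$ if $B=\Pi B\Pi$, where $\Pi=1_{[\lambda/C,C\lambda]}(\Lambda_0)$, and
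\[
\big\|[G_1,[G_2,\dots[G_{k+l},B]\dots]]\big\|\le C_{k,l}\,\lambda^{-k}M^l
\]
whenever $k$ of the $G$'s are coordinates $w_j$ and $l$ are rotation fields ($k,l\ge0$). The constants must be independent of $\lambda$, $M$ and all other parameters.
\end{definition}

Multiplication by $w_j$ widens the frequency interval by $1$. This is harmless, since we apply it to each operator only a bounded number of times.

\begin{lemma}\label{lem:V}
Let $B,B'\in\V_M$, $f\in C_c^\infty(0,\infty)$ and $t\in\R$.
\begin{enumerate}
\item[(i)] $f(\Lambda_0/\lambda)\in\V_1\subset\V_M$. The class $\V_M$ contains $BB'$, $B^*$, and the products of $B$, on either side, with $w_j$, $p_j$, $\lambda^{-1}\Omega_{jk}$ and $\lambda\Lambda_0^{-1}$.
\item[(ii)] $[w_j,B]\in\lambda^{-1}\V_M$ and $[p_j,B]\in(M/\lambda)\V_M$.
\item[(iii)] $\sum_jp_j(t)[w_j(t),B]\in(\lambda^{-1}+M^2\lambda^{-2})\V_M$.
\end{enumerate}
\end{lemma}

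\begin{proof}
(i) The operator $f(\Lambda_0/\lambda)$ commutes with rotations. Its commutators with coordinates are bounded by \eqref{fs} with $s=0$ and Schur's test. The rest follows from the Leibniz rule and \eqref{p}, because the $w_j$ and $\Omega_{jk}$ span a Lie algebra and $\|\Omega_{jk}\Pi\|\lesssim\lambda$.

(ii) By definition, $[w_j,B]\in\lambda^{-1}\V_M$ and $[\Omega_{jk},B]\in M\V_M$. Hence $[P_0,B]\in\lambda M\V_M$. Write $f(\Lambda_0/\lambda)=\int h(\xi)e^{i\xi P_0/\lambda^2}d\xi$ with $h$ Schwartz, and use
\[
[e^{i\xi P_0/\lambda^2},B]=i\lambda^{-2}\int_0^\xi e^{i\xi'P_0/\lambda^2}[P_0,B]\,e^{i(\xi-\xi')P_0/\lambda^2}d\xi'.
\]
After a smooth frequency cutoff is inserted, the exponentials lie in $\V_1$ with constants polynomial in $\xi$. So $[f(\Lambda_0/\lambda),B]\in(M/\lambda)\V_M$, and \eqref{p} gives the claim for $p_j$.

(iii) By \eqref{rot}, the sum equals
$\sin t\cos t\sum p_j[p_j,B]-\sin^2t\sum w_j[p_j,B]$ modulo $\lambda^{-1}\V_M$. By \eqref{quad},
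\begin{gather*}
\sum p_j[p_j,B]=\tfrac12\sum[p_j,[p_j,B]]\in(M/\lambda)^2\V_M,\\
\sum w_j[p_j,B]=i\sigma[\Lambda_0^{-1},B]-\sum[w_j,B]p_j\in\lambda^{-1}\V_M.\qedhere
\end{gather*}
\end{proof}

\subsection{Reduction to a bounded perturbation}
Fix a real $\chi_0\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac1{16},16]$, and put $\chi=\chi_0(\Lambda_0/\lambda)$. Let $\beta_1\in C_c^\infty(\frac14,4)$ equal $1$ on $[\frac12,2]$. Sums over $M$ are always dyadic.

\begin{proposition}\label{prop:red}
Assume \eqref{reg} for some $\gamma\ge1$. There is a self-adjoint operator
\begin{equation}\label{B}
B=\sum_{1\le M\le\lambda}M^{-\gamma}B_M,\qquad B_M\in\V_M,
\end{equation}
such that, with $T(s)=\chi e^{-is(\Lambda_0+B)}\chi$ and $|s|\le\pi$,
\[
U_\lambda(s)=\beta_1(\Lambda/\lambda)\,T(s)\,\beta(\Lambda/\lambda)+O_{L^1\to L^\infty}(\lambda^{d-1-\gamma}).
\]
\end{proposition}

\begin{proof}
{\bf Step 1: an approximate square root.} Let $\mathcal B$ be the set of all sums of the form \eqref{B}. Grouping products according to the larger $M$ shows that $\mathcal B$ is an algebra.

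By Jackson's theorem, $q_{jk}$ and $q_0$ can be approximated uniformly by polynomials of degree at most $M$, with errors $O(M^{-\gamma})$ and $O(M^{1-\gamma})$ respectively. Let $Q^{(M)}$ be the operator \eqref{Q} with these polynomial coefficients. If $q$ is a polynomial of degree at most $M$, Bernstein's inequality $\|\Omega_{jk}q\|_\infty\le M\|q\|_\infty$ gives $\chi q\chi\in\|q\|_\infty\V_M$. If $q$ is merely bounded, then $\chi q\chi\in\|q\|_\infty\V_\lambda$. Since
\[
Q=Q^{(1)}+\sum_{1<M<\lambda}\big(Q^{(M)}-Q^{(M/2)}\big)+\big(Q-Q^{(\lambda/2)}\big),
\]
we conclude that $\chi Q\chi\in\lambda\mathcal B$.

The operator $Y=\mathcal SX:=\int_0^\infty e^{-t\Lambda_0}Xe^{-t\Lambda_0}dt$ solves $\Lambda_0Y+Y\Lambda_0=X$. By Lemma \ref{lem:V}(i), $\mathcal S$ maps $\mathcal B$ into $\lambda^{-1}\mathcal B$. Define
\[
B^{[1]}=\mathcal S(\chi Q\chi),\qquad B^{[k]}=-\mathcal S\sum_{0<l<k}B^{[l]}B^{[k-l]}\in\lambda^{1-k}\mathcal B.
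\]
Fix an integer $k_0\ge\gamma+1$, and put $B=\sum_{k\le k_0}B^{[k]}$ and $\tilde\Lambda=\Lambda_0+B$. Then $B\in\mathcal B$ is self-adjoint, and in operator norm
\begin{equation}\label{sq}
\tilde\Lambda^2=P_0+\chi Q\chi+O(\lambda^{-\gamma}).
\end{equation}

{\bf Step 2: frequency localization.} Let $E=1_{[\lambda/4,4\lambda]}(\Lambda)$. We claim that
\begin{equation}\label{leak}
\|(1-\chi^2)E\|\lesssim\lambda^{-1-\gamma}.
\end{equation}
Put $c=1/(16k_0)$. For $0\le j\le k_0$, let $\Pi_j$ be the spectral projection of $\Lambda_0$ on the complement of $(\lambda/16+jc\lambda,\,16\lambda-jc\lambda)$, and let $y_j=\|\Pi_jQE\|$. As $\|\Lambda_0E\|\lesssim\lambda$, we have $y_j\lesssim\lambda$.

The operator $X=\Pi_jE$ satisfies $P_0X-XP=-\Pi_jQE$. The spectrum of $P_0$ on the range of $\Pi_j$ is at distance $\gtrsim\lambda^2$ from the interval $[\lambda^2/16,16\lambda^2]$. Subtracting the midpoint of this interval from $P_0$ and $P$, we find $\|X\|\lesssim\lambda^{-2}y_j$. The equation then gives $\|P_0X\|\lesssim y_j$, and so $\|\Lambda_0X\|\lesssim\lambda^{-1}y_j$.

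Now $\|(Q-Q^{(c\lambda)})E\|\lesssim\lambda^{1-\gamma}$. Also $\Pi_jQ^{(c\lambda)}=\Pi_jQ^{(c\lambda)}\Pi_{j+1}$, because $Q^{(c\lambda)}$ changes degrees by at most $c\lambda$. Therefore
\[
y_j\lesssim\lambda^{1-\gamma}+\|\Lambda_0\Pi_{j+1}E\|\lesssim\lambda^{1-\gamma}+\lambda^{-1}y_{j+1}.
\]
Iteration gives $y_0\lesssim\lambda^{1-\gamma}$, which proves \eqref{leak}.

{\bf Step 3: comparison of the groups.} Let $Z=\tilde\Lambda\chi E-\chi E\Lambda$. By \eqref{sq}, \eqref{leak} and $\|\chi Q\|\lesssim\lambda$,
\[
\tilde\Lambda Z+Z\Lambda=\chi Q(\chi^2-1)E+O(\lambda^{-\gamma})=O(\lambda^{-\gamma}).
\]
Since $\tilde\Lambda\ge-C$ and $Z=\int_0^\infty e^{-t\tilde\Lambda}(\tilde\Lambda Z+Z\Lambda)Ee^{-t\Lambda}dt$, we get $\|Z\|\lesssim\lambda^{-1-\gamma}$. Duhamel's formula and \eqref{leak} yield $ET(s)E=Ee^{-is\Lambda}+O(\lambda^{-1-\gamma})$. Multiply by $\beta_1(\Lambda/\lambda)$ on the left and by $\beta(\Lambda/\lambda)$ on the right, and apply Lemma \ref{lem:ker}.
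\end{proof}

\section{Pointwise estimates}\label{sec:pt}

The following proposition is the core of the paper.

\begin{proposition}\label{prop:main}
Let $0<s<\pi$, $\kappa=\lambda\sin s\ge1$ and $V=\lambda|s-\rho(x,y)|$. Under the assumptions of Theorem \ref{thm:wave},
\begin{equation}\label{main1}
|U_\lambda(s)(x,y)|\lesssim\lambda^d\kappa^{-\sigma}.
\end{equation}
Under the assumptions of Theorem \ref{thm:schr},
\begin{equation}\label{main2}
|U_\lambda(s)(x,y)|\lesssim\lambda^d\kappa^{-\sigma}\Big(\jp V^{-N}+\frac{s}{\jp V^{1/2}(\kappa+V)^{1/2}}\Big)+\lambda^\sigma.
\end{equation}
\end{proposition}

If $n=2$, or if $\lambda$ is bounded, this follows from \eqref{triv}. In the rest of the section, $n\ge3$ and $\lambda$ is large.

\subsection{Chains}
A \emph{chain} of duration $s\in[-\pi,\pi]$ is an operator
\[
K=e^{-is\Lambda_0}W,\qquad W=B_m(t_m)\cdots B_1(t_1),\qquad B_k\in\V_{M_k},\quad t_k\in\R.
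\]
Its \emph{frequency} is $M=\max M_k$. Two chains are \emph{similar} if they have the same $s$, $m$, $t_k$ and $M_k$. The adjoint of a chain is a chain of duration $-s$. In estimates for chains, $\lesssim$ allows a factor $C^m$, where $C$ depends on a fixed finite number of the constants $C_{k,l}$ of the factors. Put
\[
\eps_M(s)=\frac1\lambda+\frac{r^2}{r+|\sin s|},\qquad r=\frac M\lambda .
\]

\begin{lemma}\label{lem:shell}
Let $K$ be a chain of duration $s$ and frequency $M$. There are $O(m^{2N})$ similar chains $K'$ such that
\[
\Big\langle\frac{\rho(x,y)-|s|}{\eps_M(s)}\Big\rangle^N|K(x,y)|\lesssim\sum|K'(x,y)|.
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho(x,y)$. Since $\cos\rho=\sum x_jy_j$, the function $\cos\rho\,K(x,y)$ is the kernel of $\sum w_jKw_j=e^{-is\Lambda_0}\sum w_j(s)Ww_j$. By \eqref{rot} and \eqref{quad}, $(\cos s-\cos\rho)K(x,y)$ is the kernel of
\begin{equation}\label{ident}
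e^{-is\Lambda_0}\Big\{\frac{\cos s}2\sum_j[w_j,[w_j,W]]+\sin s\Big(i\sigma\Lambda_0^{-1}W+\sum_jp_j[w_j,W]\Big)\Big\}.
\end{equation}
By \eqref{rot} and Lemma \ref{lem:V}(ii), the commutator of $w_j$ or $p_j$ with $B_k(t_k)$ has the form $rB_k'(t_k)$, with $B_k'\in\V_{M_k}$. So the double commutator gives $r^2$ times $O(m^2)$ similar chains. The term with $\Lambda_0^{-1}$ gives $\lambda^{-1}$ times a similar chain.

In the last term, expand $[w_j,W]$ by the Leibniz rule and move $p_j$ to the right until it meets $[w_j,B_k(t_k)]$. Every commutator created on the way gives a term with a factor $r^2$. What remains contains $\sum_jp_j[w_j,B_k(t_k)]$, which gives a factor $\lambda^{-1}+r^2$ by Lemma \ref{lem:V}(iii).

Thus \eqref{ident} is $h=\lambda^{-1}|\sin s|+r^2$ times a sum of $O(m^2)$ similar chains, and this can be iterated. Finally, with $v=\rho-|s|$ we have $|\cos s-\cos\rho|\gtrsim|v|(|\sin s|+|v|)$. Considering $|\sin s|\ge r$ and $|\sin s|<r$ separately, we obtain $|v|/\eps_M(s)\lesssim1+|\cos s-\cos\rho|/h$.
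\end{proof}

An \emph{$r$-weight} is a positive function with $\Theta(w)\le C\jp{\rho(w,w')/r}^{N_0}\Theta(w')$, for fixed $C$ and $N_0$. Let $\operatorname{Av}_{y,t}$ denote the average over the geodesic sphere $\{\rho_y=t\}$.

\begin{lemma}\label{lem:mass}
{\rm(i)} Suppose that the $k$-fold commutators of an operator $X$ with coordinates have norm $O(r^k)$, for each $k\ge0$. Then $\|\Theta Xf\|\lesssim\|\Theta f\|$ for every $r$-weight $\Theta$.

{\rm(ii)} Let $K$ be a chain of duration $s$ and frequency $M$, and let $\Theta$ be an $(M/\lambda)$-weight. Then
\[
\Big\|\Big\langle\frac{\rho_y-|s|}{\eps_M(s)}\Big\rangle^N\Theta\,K(\cdot,y)\Big\|^2\lesssim\lambda^d\operatorname{Av}_{y,|s|}\Theta^2 .
\]
\end{lemma}

\begin{proof}
(i) Partition the sphere into cells comparable to balls of radius $r$. Two cells $D,D'$ at distance $Rr$, with $R$ large, are separated by $\gtrsim Rr$ in some linear coordinate $e\cdot w$, $|e|=1$. Hence
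$\|1_DX1_{D'}\|\lesssim(Rr)^{-1}\|1_D[e\cdot w,X]1_{D'}\|$.
By iteration, $\|1_DX1_{D'}\|\lesssim R^{-N}$. Schur's test now gives the claim.

(ii) By Lemma \ref{lem:shell} we may take $N=0$. Write
\[
K(\cdot,y)=W(-s)u_0,\qquad u_0=[e^{-is\Lambda_0}\tilde\chi](\cdot,y),
\]
where $\tilde\chi$ is a smooth cutoff in $\Lambda_0/\lambda$ with $W\tilde\chi=W$. By Lemma \ref{lem:V}(ii), $W(-s)$ satisfies the hypothesis of (i) with $r=M/\lambda$. So it suffices to bound $\|\Theta u_0\|$.

Lemma \ref{lem:shell}, applied to the chain $e^{-is\Lambda_0}\tilde\chi$, gives $\|\jp{\lambda(\rho_y-|s|)}^{N_0}u_0\|\lesssim\lambda^{d/2}$. In polar coordinates $(\rho,\omega)$ about $y$, the function $u_0$ does not depend on $\omega$, and $\Theta(\rho,\omega)\lesssim\jp{\lambda(\rho-|s|)}^{N_0}\Theta(|s|,\omega)$. The bound follows.
\end{proof}

\subsection{Intersection of two shells}
Fix $x,y$ and $0<s<\pi$, and set
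\[
\rho=\rho(x,y),\qquad v=s-\rho,\qquad \ell=\sin s,\qquad\theta=\min\{\sigma,1\}.
\]
For $0<t<s$, let $t_y=t$ and $t_x=s-t$, and define
\[
\omega_y(e)=\operatorname{Av}_{y,t_y}1_{\{|\rho_x-t_x|\le e\}},\qquad \omega_x(e)=\operatorname{Av}_{x,t_x}1_{\{|\rho_y-t_y|\le e\}}.
\]

\begin{lemma}\label{lem:geo}
Let $0<\eps_0\le\eps$ and $\eps'=\eps_0+\eps^2/(\eps+\sin t)$. Then
\[
\int_0^s\sqrt{\omega_x(\eps')\,\omega_y(\eps)}\,dt\lesssim s\,\Gamma\Big[\Big(\frac{\eps_0}\eps\Big)^{1/4}+\Big(\frac\eps\ell\Big)^{1/8}\Big],\qquad \Gamma:=\frac{\eps^\theta(\eps+|v|)^{\sigma-\theta}}{\ell^\sigma}.
\]
\end{lemma}

\begin{proof}
Since $\omega_x,\omega_y\le1$, we may assume $\eps\le\ell/100$. Note that $\eps'\le2\eps$. Put $S_x=\sin t_x$ and $S_y=\sin t_y$.

Suppose that $\omega_y(e)\ne0$. The triangle inequality gives
\begin{equation}\label{tri}
v\ge-e,\qquad|t_x-t_y|\le\rho+e,\qquad\sin\rho\le S_x+S_y+e.
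\end{equation}
The second inequality says that $v\le2\min\{t_x,t_y\}+e$. As $t_x+t_y<\pi$, we get $|v|\lesssim\min\{S_x,S_y\}+e$.

On the sphere $\{\rho_y=t_y\}$, let $\phi$ be the angle at $y$ measured from the direction of $x$, and let $X=1-\cos\phi$. The law of cosines reads
\[
\cos\rho_x=\cos(t_x-v)-X\,S_y\sin\rho .
\]
Put $Y=(S_x+e)/(S_y\sin\rho)$. The condition $|\rho_x-t_x|\le e$ confines $X$ to an interval of length $O(eY)$, on which $X\lesssim(e+|v|)Y$. The density of $X$ on $[0,2]$ is $c(X(2-X))^{\sigma-1}$, where $\sigma=\frac12$ or $\sigma\ge1$. Hence
\begin{equation}\label{om}
\omega_y(e)\lesssim(eY)^\theta,\qquad
\omega_y(e)\lesssim\Big(\frac{S_x+e}{(S_y+e)\sin\rho}\Big)^\sigma e^\theta(e+|v|)^{\sigma-\theta}.
\end{equation}
In the second bound we replaced $S_y$ by $S_y+e$. This is allowed because, if $S_y\le e$, the right side is $\gtrsim1$ by \eqref{tri}. The symmetric statements hold for $\omega_x$.

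{\bf Case 1: $\sin\rho\ge\ell/4$.} Taking $e=2\eps$ in \eqref{om} for both factors, we see that the integrand is always $O(\Gamma)$. The set where $\min\{S_x,S_y\}\le(\eps\ell)^{1/2}$ has measure $O((\eps\ell)^{1/2})=O(s(\eps/\ell)^{1/2})$. Off this set, $\eps'\le\eps_0+\eps(\eps/\ell)^{1/2}$, and \eqref{om} bounds the integrand by $C\Gamma(\eps'/\eps)^{\theta/2}$. Since $\theta\ge\frac12$, the claim follows.

{\bf Case 2: $\sin\rho<\ell/4$ and $\rho>\pi/2$.} Here $v\le-\ell/2$, so the integrand vanishes by \eqref{tri}.

{\bf Case 3: $\sin\rho<\ell/4$ and $\rho\le\pi/2$.} Here $\rho\le2s/5$. By \eqref{tri}, the integrand vanishes unless $t_x,t_y\in[s/4,3s/4]$. For such $t$ we have $S_x\approx S_y\approx s$ and $\eps'\lesssim e_1:=\eps_0+\eps^2/s$. Moreover $\omega_x(\eps')=0$ unless $|t_x-t_y|\lesssim\rho+e_1$. By the first bound in \eqref{om}, the integral is at most
\[
C(\rho+e_1)\Big(\frac{e_1}{\rho+e_1}\cdot\frac{\eps}{\rho+e_1}\Big)^{\theta/2}\lesssim s^{1-\theta}\eps^\theta\Big(\frac{e_1}\eps\Big)^{\theta/2}.
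\]
This suffices, since $s\ge\ell$ and $|v|\ge\ell/2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
The error $\lambda^{d-1-\gamma}$ in Proposition \ref{prop:red} is at most $\lambda^{d-\sigma}$ if $\gamma\ge\sigma-1$, and at most $\lambda^\sigma$ if $\gamma\ge\sigma$. The right sides of \eqref{main1} and \eqref{main2} are $\lambda^{-1}$-weights in $x$ and in $y$. By \eqref{fs} with $s=0$, it is therefore enough to prove both bounds for
\begin{equation}\label{dyson}
T(s)=\sum_{m\ge0}(-i)^m\int_{0<t_1<\dots<t_m<s}e^{-is\Lambda_0}\chi B(t_m)\cdots B(t_1)\chi\,dt_1\cdots dt_m.
\end{equation}

{\bf Step 1: the free term.} The term $T_0$ with $m=0$ is a chain of frequency $1$, and $T_0=\tilde\chi T_0$. By \eqref{fs}, Cauchy--Schwarz and Lemma \ref{lem:mass}(ii),
\begin{equation}\label{T0}
|T_0(x,y)|\lesssim\lambda^d\big(\operatorname{Av}_{y,s}\jp{\lambda\rho_x}^{-2N-d}\big)^{1/2}\lesssim\lambda^d\kappa^{-\sigma}\jp V^{-N}.
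\end{equation}

{\bf Step 2: one chain.} Let $m\ge1$, and insert \eqref{B} in \eqref{dyson}. We obtain chains $K$ with coefficients $\prod M_j^{-\gamma}$, where the two cutoffs $\chi$ count as factors in $\V_1$. Let $k$ be the first index in $\{1,\dots,m\}$ for which $M_k$ equals the frequency $M$ of $K$, and put $t=t_k$. Then
\[
K=K_x^*\,B_{M}\,K_y,\qquad K(x,y)=\big(B_{M}K_y(\cdot,y),K_x(\cdot,x)\big)_{L^2},
\]
where $K_y$ and $K_x$ are chains of durations $t_y=t$ and $-t_x=t-s$.

Let $M'\ge M''$ be the frequencies of these two chains, in decreasing order. Exchanging the roles of $x$ and $y$ if necessary, we may assume that $M'$ belongs to $K_y$. Put
\[
\eps=\frac{M'}\lambda,\quad\eps_0=\frac{M''}\lambda,\quad\eps'=\eps_0+\frac{\eps^2}{\eps+\sin t},\quad
\Theta=\Big\langle\frac{\rho_y-t_y}{\eps'}\Big\rangle^N\Big\langle\frac{\rho_x-t_x}\eps\Big\rangle^{-N}.
\]
Since $\Theta$ is a $\lambda^{-1}$-weight, Lemma \ref{lem:mass}(i) applied to $B_M$ gives
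\[
|K(x,y)|\lesssim\|\Theta K_y(\cdot,y)\|\,\|\Theta^{-1}K_x(\cdot,x)\|.
\]
Lemma \ref{lem:mass}(ii) applies to both norms, because $\eps_{M'}(t_y)\le\eps'$, $\eps_{M''}(t_x)\le2\eps$ and $\eps'\ge M''/\lambda$. We obtain
\begin{align*}
|K(x,y)|&\lesssim\lambda^d\Big(\operatorname{Av}_{y,t_y}\Big\langle\frac{\rho_x-t_x}\eps\Big\rangle^{-2N}\operatorname{Av}_{x,t_x}\Big\langle\frac{\rho_y-t_y}{\eps'}\Big\rangle^{-2N}\Big)^{1/2}\\
&\lesssim\lambda^d\sum_{j\ge0}2^{-jN}\sqrt{\omega_x(2^j\eps')\,\omega_y(2^j\eps)} .
\end{align*}
The right side does not involve the times $t_j$ with $j\ne k$. The bound also holds for every similar chain. By Lemma \ref{lem:shell}, it therefore improves by the factor $\jp{V/X_M}^{-N}$, where
\[
X_M=\lambda\eps_M(s)=1+\frac{M^2}{M+\kappa}\le2M.
\]
We integrate in $t$, using Lemma \ref{lem:geo} with $(2^j\eps_0,2^j\eps)$ if $M'\le\kappa$, and $\omega_x,\omega_y\le1$ otherwise. This gives
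\[
\int_0^s\sup_{t_j,\ j\ne k}|K(x,y)|\,dt\lesssim s\lambda^d\jp{V/X_M}^{-N}\mathcal J,
\]
where $\mathcal J=1$ if $M'>\kappa$, and
\[
\mathcal J=\kappa^{-\sigma}M'^{\,\theta}(M'+V)^{\sigma-\theta}\Big[\Big(\frac{M''}{M'}\Big)^{1/4}+\Big(\frac{M'}\kappa\Big)^{1/8}\Big]\qquad\text{if }M'\le\kappa.
\]

{\bf Step 3: summation.} The other times range over a set of measure at most $\pi^{m-1}/(m-1)!$. For given $M,M',M''$, the coefficients $\prod M_j^{-\gamma}$ add up to at most $C^m(MM'M'')^{-\gamma}$. The factorial absorbs all the factors $C^m$, so
\begin{align*}
|(T(s)-T_0)(x,y)|&\lesssim s\lambda^d\sum_{M''\le M'\le M}(MM'M'')^{-\gamma}\jp{V/X_M}^{-N}\mathcal J\\
&=:s\lambda^d(\Sigma_1+\Sigma_2),
\end{align*}
where $\Sigma_1$ contains the terms with $M'\le\kappa$. Since $\gamma\ge1\ge\theta$,
\[
\sum_{M''\le M'\le\kappa}M''^{\,-\gamma}M'^{\,\theta-\gamma}\Big[\Big(\frac{M''}{M'}\Big)^{1/4}+\Big(\frac{M'}\kappa\Big)^{1/8}\Big]\lesssim1.
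\]
Consequently
\begin{equation}\label{sig}
\Sigma_1\lesssim\kappa^{-\sigma}\sup_{M'}\sum_{M\ge M'}\frac{(M'+V)^{\sigma-\theta}}{M^\gamma}\Big\langle\frac V{X_M}\Big\rangle^{-N},\qquad\Sigma_2\lesssim\kappa^{-\gamma}(\kappa+V)^{-\gamma}.
\end{equation}

Let $\gamma=\max\{1,\sigma-1\}$. Then $\sigma-\theta\le\gamma$, so the sum in \eqref{sig} is at most
\[
C\sum_{M\ge M'}\Big(\frac{M'+V}M\Big)^\gamma\Big\langle\frac VM\Big\rangle^{-N}\lesssim1.
\]
Also $2\gamma\ge\sigma$. Thus $\Sigma_1+\Sigma_2\lesssim\kappa^{-\sigma}$, which with \eqref{T0} proves \eqref{main1}.

Let $\gamma=\max\{1,\sigma\}$. Then $\Sigma_2\lesssim\kappa^{-\sigma}(\kappa+V)^{-1}$. Since $\sigma-\theta=\gamma-1$, the sum in \eqref{sig} is at most $C\sum_MM^{-1}\jp{V/X_M}^{-N}$. With $M_*=\jp V^{1/2}(\kappa+V)^{1/2}$ we have
\[
\jp{V/X_M}^{-1}\lesssim\jp V^{-1}+\min\{1,M/M_*\}.
\]
So the sum is $O(\jp V^{-N}+M_*^{-1})$, which with \eqref{T0} proves \eqref{main2}.\qed

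\section{Proof of Theorems \ref{thm:wave} and \ref{thm:schr}}

For $\lambda$ as in \eqref{Fsum}, put $\tau=\lambda/z$, and let $I_\lambda\subset(0,\pi)$ be the support of $\eta(\sin s/\tau)$. These sets have bounded overlap, and $|I_\lambda|\lesssim\tau$. On $I_\lambda$,
\begin{equation}\label{num}
\lambda\approx z\sin s,\qquad\kappa\approx\kappa_\lambda:=\lambda^2/z,\qquad\lambda^d\kappa^{-\sigma}\approx\lambda z^\sigma .
\end{equation}

\subsection{Proof of Theorem \ref{thm:wave}}
Let $\mu_1\ge0$. By scaling we may take $j=0$ in \eqref{D}. The case $|t|\le1$ follows from \eqref{bern}. Taking adjoints to fix the sign of $t$, and using \eqref{sub}, we are left with showing that $|G(\Lambda)(x,y)|\lesssim z^\sigma$.

For $z\le1$ this follows from Lemma \ref{lem:F}, as $\nu_1\ge\sigma$. For $z\ge1$, insert \eqref{Fsum} and integrate in $\xi$ first. By \eqref{main1} and \eqref{num},
\begin{align*}
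|G(\Lambda)(x,y)|&\lesssim z^\sigma+\sum_\lambda\int_{I_\lambda}|\Psi_t(b-z\cos s)|\,|U_\lambda(s)(x,y)|\,ds\\
&\lesssim z^\sigma+z^\sigma\int_0^\pi|\Psi_t(b-z\cos s)|\,z\sin s\,ds\lesssim z^\sigma .
\end{align*}
This proves \eqref{D}. Summing over $j$ gives \eqref{besov}.

Now let $\mu_1<0$, and let $\phi_1$ be a corresponding eigenfunction. For $f=f_0(r)\phi_1$ with $f_0\in C_c^\infty(0,\infty)$,
\[
\varphi(\sqrt{\LL})e^{it\sqrt{\LL}}f=r^{-\sigma}\phi_1\int_0^\infty J_{\nu_1}(rk)\varphi(k)e^{itk}\tilde f_0(k)\,k\,dk,
\]
where $\tilde f_0$ is the Hankel transform of order $\nu_1$ of $r^\sigma f_0$. As $r\to0$, this is $(c+o(1))r^{\nu_1-\sigma}\phi_1$. If $\varphi\not\equiv0$, then by density $c\ne0$ for a suitable $f_0$. The function is then unbounded, so \eqref{D} fails.\qed

\subsection{Proof of Theorem \ref{thm:schr}}
We may assume $t>0$. By \eqref{weber}, the kernel has modulus $(2t)^{-n/2}z^{-\sigma}|F_z(\Lambda)(x,y)|$, where $z=r_1r_2/2t$. Lemma \ref{lem:F} gives the claim for $z\le1$. As $z\to0$, the operator $F_z(\Lambda)$ has an eigenvalue of size $z^{\nu_1}$, so \eqref{S} fails if $\mu_1<0$. For $z\ge1$, by \eqref{Fsum}, it suffices to prove
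\[
\sum_\lambda\int_{I_\lambda}|U_\lambda(s)(x,y)|\,ds\lesssim z^\sigma.
\]
The term $\lambda^\sigma$ in \eqref{main2} sums to $O(z^\sigma)$, and we omit it. By \eqref{main2} and \eqref{num}, each integral is $O(z^\sigma)$. So we may discard the boundedly many $\lambda$ for which $\tau\approx\sin\rho$, where $\rho=\rho(x,y)$.

For the other $\lambda$ we have $V\gtrsim\lambda\max\{\tau,\sin\rho\}$ on $I_\lambda$. The term $\jp V^{-N}$ then contributes $O(z^\sigma\kappa_\lambda^{1-N})$. The second term in \eqref{main2} contributes at most $Cz^\sigma\int_{I_\lambda}\lambda sV^{-1}ds$, which we bound as follows.
\begin{itemize}
\item If $\tau\ll\sin\rho$, it is $O(z^\sigma\tau/\sin\rho)$.
\item If $\sin\rho\ll\tau$, the part $s\le\pi/2$ is $O(z^\sigma\tau)$, because $s\lesssim\tau$ there.
\item If $\sin\rho\ll\tau$ and $\rho\le\pi/2$, the part $s>\pi/2$ is $O(z^\sigma\tau)$, because $V\gtrsim\lambda$ there.
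\end{itemize}
There remains the case $\sin\rho\ll\tau$ with $\rho,s>\pi/2$. Then $\rho-s\gtrsim\tau$, and we use \eqref{fs} in place of \eqref{main2}. It bounds this part of the integral by $C\tau\lambda^d\kappa_\lambda^{-N}=Cz^\sigma\kappa_\lambda^{\sigma+1-N}$. Each of these bounds sums over $\lambda$ to $O(z^\sigma)$.\qed

\section{Proof of Theorem \ref{thm:sharp}}

We treat the two equations together. Let $\gamma_*=\sigma-1$ for \eqref{D} and $\gamma_*=\sigma$ for \eqref{S}, and fix $\gamma'\in(\gamma,\gamma_*)$. Note that $\gamma'>1$.

\subsection{A consequence of decay}
Let $0<s_0<\frac14$, and let $\eta_0\in C_c^\infty(\frac34s_0,2s_0)$ equal $1$ near $s_0$. Fix $\varphi\not\equiv0$ in Lemma \ref{lem:sub}. For large $z$, put $t=4z\sin^2(s_0/2)$ and
\begin{align*}
g(s)&=\eta_0(s)\,\Psi_t\big(z(\cos s_0-\cos s)\big),&\delta&=z^{-1}&&\text{for \eqref{D}},\\
g(s)&=\eta_0(s)\,e^{-iz\cos s},&\delta&=1&&\text{for \eqref{S}}.
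\end{align*}
For every $l\ge0$ and every fixed neighborhood $I$ of $s_0$, we have for large $z$
\begin{equation}\label{g}
\|g^{(l)}\|_\infty\lesssim z^l,\qquad\|g^{(l)}\|\lesssim z^l\delta^{1/2},\qquad\int_I(\operatorname{Re}g^{(l)})^2ds\gtrsim z^{2l}\delta .
\end{equation}
In the wave case, the last bound holds because $\lim_{t\to\infty}\Psi_t$ is nonzero and has spectrum in $(0,\infty)$.

We claim that, if $\mu_1\ge0$ and the decay estimate holds, then
\begin{equation}\label{cons}
\Big\|\int g(s)\cos(s\Lambda)\,ds\Big\|_{L^1\to L^\infty}\le C_*\,C(s_0)\,z^\sigma .
\end{equation}
Here $C_*$ is independent of $s_0$ and $z$, while $C(s_0)$ is independent of $z$ and of the potentials.

Assume \eqref{D}, and take $r_1=r_2=2z\sin(s_0/2)$ in \eqref{sub}. Then $b=z\cos s_0$ and $\|G(\Lambda)\|_{L^1\to L^\infty}\lesssim z^\sigma$. By \eqref{schl}, the difference $G(\nu)-\frac1\pi\int g(s)\cos(\nu s)\,ds$ is $O(z^{-N})$ uniformly in $\nu$. It is $O(\nu^{-N})$ for $\nu\ge Cz$, by \eqref{bes} and non-stationary phase. So \eqref{cons} follows from \eqref{triv}.

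Assume \eqref{S}, so that $\|F_z(\Lambda)\|_{L^1\to L^\infty}\lesssim|z|^\sigma$ for all real $z$. Write $\eta_0(s)=\eta_1(\cos s)$, where $\eta_1\in C_c^\infty(-1,1)$, and $\eta_1(v)=\int h(z')e^{-iz'v}dz'$. By \eqref{schl},
\[
\int h(z')F_{z+z'}(\nu)\,dz'=\frac1\pi\int g(s)\cos(\nu s)\,ds,
\]
since $\eta_1(-\cosh s)=0$. This gives \eqref{cons} again.

\subsection{A single reflecting layer}
In this subsection, constants may depend on $s_0$. Let $x,y,w_0$ be the vertices of an equilateral geodesic triangle of side $s_0/2$. Near $w_0$, the functions $u=\rho_x+\rho_y$ and $\rho_y-\rho_x$ are smooth with nonvanishing gradients. Fix a smooth $\vartheta\ge0$, supported in a small such neighborhood, with $\vartheta(w_0)>0$.

Let $q$ be a real function supported in $\operatorname{supp}\vartheta$, with $|\nabla^kq|\lesssim z^k$ for all $k$. We consider either of the two perturbations
\begin{align*}
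&\text{(E)}&\A&=0,&a&=z^{1-\gamma'}q,&l&=2\sigma-1;\\
&\text{(M)}&\A&=z^{-\gamma'}q\,\nabla(\rho_y-\rho_x),&a&=0,&l&=2\sigma.
\end{align*}
Their norms in the spaces \eqref{reg} are $O(z^{\gamma-\gamma'})$.

\begin{lemma}\label{lem:bump}
For large $z$, one can choose $q$, nonnegative in case {\rm(E)}, such that
\[
\Big|\int g(s)\cos(s\Lambda)(x,y)\,ds\Big|\gtrsim z^{2\sigma-\gamma'}\delta=z^{\sigma+\gamma_*-\gamma'}.
\]
\end{lemma}

\begin{proof}
Let $S(s)=1_{s>0}\,\Lambda^{-1}\sin(s\Lambda)$, and let $S_0$ be the same operator for $\Lambda_0$. Duhamel's formula gives
\[
S=S_0-S_0*QS_0+S_0*QS*QS_0 .
\]
Only times $s\le1$ matter, so we may multiply $S_0$ by a cutoff that equals $1$ on $[0,1]$ and is supported in $s<2$. For $0<s<\pi$ we have
\[
S_0(s)(w,y)=c_d\,\chi_+^{-\sigma}(\cos\rho_y-\cos s),\qquad c_d\neq0,
\]
where $\chi_+^\alpha$ is the distribution $v_+^\alpha/\Gamma(\alpha+1)$; see \cite[Chapter 8, \S4]{Tay}. For $\zeta\in\R+i$, let $e_y(\zeta,w)=\int e^{i\zeta s}S_0(s)(w,y)\,ds$, with the cutoff included. On $\operatorname{supp}\vartheta$,
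\begin{equation}\label{ey}
e_y=e^{i\zeta\rho_y}\Big(c_d(-i\zeta)^{\sigma-1}(\sin\rho_y)^{-\sigma}+\text{a symbol of order }\sigma-2\Big).
\end{equation}
Put $\hat g(\zeta)=\int g(s)e^{-i\zeta s}ds$. The integral in the lemma equals $Z_0+Z_1+Z_2$, where $Z_0$ is the free term and
\begin{align*}
Z_1&=\frac i{2\pi}\int_{\R+i}\zeta\hat g(\zeta)\int e_x\,Qe_y\,dw\,d\zeta,\\
Z_2&=-\frac i{2\pi}\int_{\R+i}\zeta\hat g(\zeta)\int({}^tQe_x)\,(P-\zeta^2)^{-1}Qe_y\,dw\,d\zeta .
\end{align*}

The free kernel at $(x,y)$ is smooth on $\operatorname{supp}g$, so $Z_0=O(1)$. Next,
\[
\|(P-\zeta^2)^{-1}\|\le|\zeta|^{-1},\qquad\|{}^tQe_x\|+\|Qe_y\|\lesssim z^{-\gamma'}(z+|\zeta|)|\zeta|^{\sigma-1}.
\]
By Cauchy--Schwarz and \eqref{g}, $|Z_2|\lesssim z^{2\sigma-2\gamma'}(z\delta)^{1/2}$. This is $o(z^{2\sigma-\gamma'}\delta)$, because $\gamma'>1$ and $\delta\ge1/z$.

For $Z_1$, we use
\[
\int e_xQe_y\,dw=\int\big[i\A\cdot(e_x\nabla e_y-e_y\nabla e_x)+(|\A|^2+a)e_xe_y\big]dw
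\]
and insert \eqref{ey}. The leading term is a multiple of $\zeta^l\hat g(\zeta)e^{i\zeta u}$, and $l$ is an integer. The other terms are pseudodifferential operators of order at most $l-1$ applied to $g$. We bound them in $L^2(dw)$ by \eqref{g}, taking $u$ as one of the coordinates. The result is
\[
Z_1=c\,z^{2\sigma-l-\gamma'}\int q\,\mathfrak a\,g^{(l)}(u)\,dw+O\big(z^{2\sigma-1-\gamma'}\delta^{1/2}\big),\qquad c\ne0.
\]
Here $\mathfrak a=(\sin\rho_x\sin\rho_y)^{-\sigma}$ in case (E). In case (M), $\mathfrak a$ has the additional positive factor $|\nabla(\rho_y-\rho_x)|^2$. The error term is again $o(z^{2\sigma-\gamma'}\delta)$.

For $q_1=\vartheta z^{-l}\operatorname{Re}g^{(l)}(u)$, the last integral has real part $\gtrsim z^l\delta$, by \eqref{g}. In case (M) we take $q=q_1$. In case (E), write $q_1=(q_1+C\vartheta)-C\vartheta$ as a difference of two nonnegative functions. One of the two gives an integral of modulus $\gtrsim z^l\delta$, and we take that one as $q$.
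\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:sharp}}
Choose disjoint balls $B(y_j,3s_j)\subset\Sp^d$, $j\ge1$. For each $j$, apply Lemma \ref{lem:bump} with $s_0=s_j$ and $y=y_j$, always in the same case (E) or (M). Take $z=z_j$ so large that the perturbation has norm at most $2^{-j}$ in the spaces \eqref{reg}, and the lower bound in the lemma exceeds $jC(s_j)z_j^\sigma$.

Let $(\A,a)$ be the sum of these perturbations. It satisfies \eqref{reg}, it has the form required in the theorem, and $\mu_1\ge0$. By finite speed of propagation, $\cos(s\Lambda)(\cdot,y_j)$ depends only on the $j$-th perturbation for $s\le2s_j$. The kernel in \eqref{cons} is continuous, so \eqref{cons} would give $C_*\ge j$ for every $j$. Hence the decay estimate fails.\qed

\end{document}
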